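# Polarons in trapped triple mixtures: sharp width of the residue peak and strength of the induced interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a second bosonic host can extend the range of couplings in which impurities in a one-dimensional harmonic trap remain quasiparticles. For miscible hosts of order $N$ atoms, with contact interactions in the mean-field scaling, we prove a necessary and sufficient condition for the residue to stay positive as $N\to\infty$. The condition covers impurity-host couplings of either sign and any size. With one host the residue peak has a width of order $1/N$. With two hosts of equal density profile it becomes a ridge of length of order $N^{-1/2}$, and further hosts cannot improve this order. At a prescribed residue, the largest bipolaron binding energy rises from order $1/N$ to order one. We also obtain the limiting shape of the peak and the exact condition on the hosts under which the enhancement occurs.

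## Introduction.-

An impurity in a Bose-Bose mixture can be attracted by one host and repelled by the other. Keiler, Mistakidis and Schmelcher [1] studied this numerically for a trapped one-dimensional mixture of $10+10$ atoms. They found that such couplings broaden the residue peak and allow the induced attraction between two impurities to be tuned. Their results leave open how large the gain can be, which hosts produce it, and whether it persists in large clouds.

In homogeneous mixtures, opposite couplings are known to select the spin phonons [2,3]. Variational and numerical work has treated heteronuclear hosts [4], distinguishable impurities [5] and droplets [6]. The closest rigorous result is that of Myśliwy and Seiringer [7]. They derived the Fröhlich Hamiltonian for one host on a torus, with bounded potentials and an impurity coupling $N^{-1/2}$. Later derivations cover the Gross-Pitaevskii regime [8] and the dynamics in large volumes [9]. These works assume the scale of the coupling. On a torus, moreover, the mean-field shift is a constant, whereas in a trap it is a potential that can destroy the residue at much weaker coupling.

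In this Letter we assume nothing about the impurity couplings and identify all those for which the residue survives. The factor gained by a second host is of order $\sqrt N$ for the width of the peak and of order $N$ for the bipolaron binding energy. Both orders are optimal. The convergence part of our result extends Ref. [7] to traps, mixtures and contact forces, using tools from Refs. [10-13]. The converse over the whole coupling space, and the optimal orders that follow from it, are to our knowledge new. All proofs are in the Supplemental Material.

## Model.-

We set $\hbar=1$ and consider $s$ bosonic hosts with $N_\sigma=\nu_\sigma N$ atoms, where the $\nu_\sigma>0$ are fixed. They contain a fixed number $n$ of bosonic impurities $C$ without direct interaction:

$$
H=H_{\rm host}+\sum_{k=1}^n\Big[h_C(y_k)+\sum_i g_{\sigma(i)}\delta(x_i-y_k)\Big],
$$
$$
H_{\rm host}=\sum_i h_{\sigma(i)}(x_i)+\sum_{i<j}g_{\sigma(i)\sigma(j)}\,\delta(x_i-x_j).\tag{1}
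$$

Here $\sigma(i)$ is the species of atom $i$, and $h_\sigma=-\partial^2/2m_\sigma+m_\sigma\omega_\sigma^2x^2/2$. The host couplings are $g_{\sigma\tau}=\lambda_{\sigma\tau}/N$, with a fixed positive semidefinite matrix $\lambda$. This is our miscibility assumption. The setup of Ref. [1] corresponds to $N=10$, $\nu_A=\nu_B=1$, $\lambda_{AA}=\lambda_{BB}=2$ and $\lambda_{AB}=1$. The impurity couplings $g=(g_\sigma)\in\mathbb R^s$ may depend on $N$ in any way.

Let $\Psi$ be the ground state, $E_N^{(n)}$ its energy, and $\Psi_0$ the ground state at $g=0$. The residue and the bipolaron binding energy are

$$
Z_N=|\langle\Psi_0|\Psi\rangle|^2,\qquad B_N=2E_N^{(1)}-E_N^{(2)}-E_N^{(0)} .
$$

The condensate profiles $\rho_\sigma=\varphi_\sigma^2$ are given by the positive normalized solution of

$$
D_\sigma\varphi_\sigma=0,\qquad D_\sigma=h_\sigma+\sum_\tau\lambda_{\sigma\tau}\nu_\tau\rho_\tau-\mu_\sigma .\tag{2}
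$$

We denote by $E_H$ the host energy of the corresponding product state. The couplings enter our results through

$$
U=\sum_\sigma N_\sigma g_\sigma\rho_\sigma,\qquad a_\sigma=\sqrt{N_\sigma}\,g_\sigma,\qquad \Lambda=\|U\|_\infty+|a| .\tag{3}
$$

The function $U$ is the mean-field potential felt by an impurity, and $a$ is its coupling to the density fluctuations.

## Results and discussion.-

We begin with the residue. Let $c_\sigma(x)$ be Bose fields for the modes orthogonal to $\varphi_\sigma$. Put $\eta_\sigma=\varphi_\sigma(c_\sigma+c_\sigma^\dagger)$ and $T=\sum_\sigma\int c_\sigma^\dagger D_\sigma c_\sigma$. Define

$$
H_\infty=T+\frac12\sum_{\sigma\tau}\lambda_{\sigma\tau}\sqrt{\nu_\sigma\nu_\tau}\int:\!\eta_\sigma\eta_\tau\!:+\sum_k\Big[h_C+U+\sum_\sigma a_\sigma\eta_\sigma\Big](y_k).\tag{4}
$$

Let $Z_\infty(a,U)$ be the squared overlap of its ground state with the one at $a=0$, $U=0$.

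**Theorem 1.** *Fix $n\ge1$ and let $N\to\infty$.*

*(i) If $\Lambda\to\infty$, then $Z_N\to0$.*

*(ii) Uniformly on every region $\Lambda\le M$, one has $Z_N-Z_\infty(a,U)\to0$, and each eigenvalue of $H-E_H$ approaches the corresponding eigenvalue of $H_\infty$. The function $Z_\infty$ is continuous and strictly positive.*

Thus the residue stays away from zero **if and only if** $\Lambda$ stays bounded. Part (i) includes hard-core repulsion, strong attraction, and any attempt to balance a large mean-field repulsion against a large self-energy.

The potentials of different hosts can cancel in $U$, but nothing cancels in $|a|$. The cancelling couplings form the subspace

$$
\mathcal C=\Big\{g:\ \sum_\sigma\nu_\sigma g_\sigma\rho_\sigma\equiv0\Big\}.
$$

We write $\asymp$ for equality up to $N$-independent positive factors. If $g_\parallel$ and $g_\perp$ are the components along and across $\mathcal C$, then $\Lambda\asymp\sqrt N|g_\parallel|+N|g_\perp|$.

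**Theorem 2.** *For $0<z<1$ there are $c,C>0$ such that, for all large $N$,*

$$
\Lambda\le c\ \Longrightarrow\ Z_N\ge z\ \Longrightarrow\ \Lambda\le C .\tag{5}
$$

*Hence the largest coupling compatible with $Z_N\ge z$ is*

$$
g_{\max}\asymp N^{-1}\ \text{ if }\mathcal C=\{0\},\qquad g_{\max}\asymp N^{-1/2}\ \text{ if }\mathcal C\ne\{0\}.\tag{6}
$$

*For one host, $\mathcal C=\{0\}$. For two hosts, $\mathcal C\neq\{0\}$ if and only if*

$$
m_A\omega_A=m_B\omega_B,\qquad m_A(g_{AA}N_A+g_{AB}N_B)=m_B(g_{AB}N_A+g_{BB}N_B).\tag{7}
$$

We call hosts that obey Eq. (7) matched. The hosts of Ref. [1] are matched. For such hosts the peak is the ridge

$$
|N_Ag_A+N_Bg_B|\lesssim1,\qquad |g|\lesssim N^{-1/2}.
$$

Along the ridge, the impurity couplings can exceed the host couplings by a factor of order $\sqrt N$ while the residue stays arbitrarily close to one. Unmatched hosts gain at most a bounded factor over a single host. The orders in Eq. (6) tolerate errors of order $\sqrt N$ in the atom numbers.

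When $\mathcal C=\{0\}$, one has $a\to0$ throughout the peak. Then $Z_\infty=|\langle\psi_0|\psi_U\rangle|^{2n}$, where $\psi_U$ is the ground state of $h_C+U$. An effective-potential description of the kind used in Ref. [1] therefore becomes exact in this case. On the ridge, the phonon coupling remains of order one.

The growth of the ridge is explicit for ideal hosts ($\lambda=0$) with unit masses and frequencies. For one impurity and any fixed atom numbers,

$$
1-Z_N=\alpha\Big(\sum_\sigma N_\sigma g_\sigma\Big)^2+\beta\sum_\sigma N_\sigma g_\sigma^2+O(|g|^3),\tag{8}
$$

with $\alpha\approx0.00523$ and $\beta\approx0.0220$. Take $N_A=N_B=N$. The direction $g_A=g_B$ then describes a single host of $2N$ atoms. Near its top, the peak is wider along $g_A=-g_B$ by the factor $\sqrt{1+2\alpha N/\beta}$. This is $2.4$ for $N=10$ and $22$ for $N=1000$.

We now turn to two impurities. Let $q_\sigma$ project orthogonally to $\varphi_\sigma$, and set

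$$
\mathcal L_{\sigma\tau}=q_\sigma\big[D_\sigma\delta_{\sigma\tau}+2\lambda_{\sigma\tau}\sqrt{\nu_\sigma\nu_\tau}\,\varphi_\sigma\varphi_\tau\big]q_\tau,\qquad j_\sigma=a_\sigma q_\sigma(\varphi_\sigma\psi_U^2).
$$

**Theorem 3.** *(i) For $U$ in a bounded set, small $|a|$ and large $N$,*

$$
\big|B_N-2\langle j|\mathcal L^{-1}|j\rangle\big|\le(\epsilon_N+C|a|)\,|a|^2,\qquad \epsilon_N\to0,\tag{9}
$$

*and $\langle j|\mathcal L^{-1}|j\rangle\asymp|a|^2$.*

*(ii) Fix $0<z<1$. Among all couplings whose one-impurity residue is at least $z$, the largest bipolaron binding energy is*

$$
B_{\max}\asymp N^{-1}\ \text{ if }\mathcal C=\{0\},\qquad B_{\max}\asymp1\ \text{ if }\mathcal C\ne\{0\}.\tag{10}
$$

*(iii) The bipolaron binding energy of $H_\infty$ grows as a positive constant times $|a|^2$ when $|a|\to\infty$ along a ray at fixed $U$.*

A large single host therefore cannot provide both a finite residue and a finite induced binding. Two matched hosts can. By part (iii) and Theorem 1, they reach arbitrarily large binding energies with a residue that stays positive as $N\to\infty$.

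## Conclusions.-

The broadening observed in Ref. [1] is the few-body onset of an effect that grows as $\sqrt N$. It requires linearly dependent condensate profiles, which for two hosts is condition (7). The same condition raises the induced binding at fixed residue by a factor of order $N$. No fixed number of miscible hosts improves either order.

Our theorems keep $Ng_{\sigma\tau}$ fixed, and the constants in Eq. (5) are not explicit. The Thomas-Fermi limit at fixed $g_{\sigma\tau}$ and immiscible hosts remain open.

---

# Supplemental Material

Hamiltonians are understood as quadratic forms. The positive constants $c,C$ do not depend on $N$, and $\langle\cdot\rangle$ is the expectation in a normalized state $\xi$.

## Condensate profiles and the matching condition

The functional

$$
\mathcal E[u]=\sum_\sigma\nu_\sigma\langle u_\sigma|h_\sigma|u_\sigma\rangle+\frac12\sum_{\sigma\tau}\lambda_{\sigma\tau}\nu_\sigma\nu_\tau\int|u_\sigma|^2|u_\tau|^2
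$$

has a nonnegative normalized minimizer, because the trap provides compactness. The minimizer solves Eq. (2), so it is strictly positive, real analytic and decaying.

For any positive solution, $\varphi_\sigma$ is the ground state of $D_\sigma$. Thus $D_\sigma\ge0$, with a gap above zero, and

$$
\mathcal E[u]-\mathcal E[\varphi]=\sum_\sigma\nu_\sigma\langle u_\sigma|D_\sigma|u_\sigma\rangle+\frac12\sum_{\sigma\tau}\lambda_{\sigma\tau}\nu_\sigma\nu_\tau\int(|u_\sigma|^2-\rho_\sigma)(|u_\tau|^2-\rho_\tau).
$$

Both terms are nonnegative, so the positive solution is unique.

Two normalized profiles are linearly dependent only if $\rho_A=\rho_B=\rho$. Put $\kappa_\sigma=m_\sigma\sum_\tau\lambda_{\sigma\tau}\nu_\tau$. Multiplying Eq. (2) by $m_\sigma$ and subtracting the two equations gives

$$
\tfrac12(m_A^2\omega_A^2-m_B^2\omega_B^2)x^2+(\kappa_A-\kappa_B)\rho=\text{const}.
$$

Since $1$, $x^2$ and $\rho$ are linearly independent, Eq. (7) follows.

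Conversely, assume Eq. (7). The common value $\kappa$ is nonnegative, because $\kappa\sum_\sigma\nu_\sigma/m_\sigma=\nu^T\lambda\nu\ge0$. The scalar Gross-Pitaevskii equation with coupling $\kappa$ then has a positive normalized solution, which solves both equations (2). Uniqueness gives $\rho_A=\rho_B$.

## Estimates uniform in the atom number

Let $p_i$ project atom $i$ onto $\varphi_{\sigma(i)}$ and let $q_i=1-p_i$. Put $\mathcal N=\sum_iq_i$ and $T=\sum_iD_{\sigma(i)}(x_i)$. Write $\|\cdot\|_i$ for the norm that is $H^1$ in $x_i$ and $L^2$ in the other variables. The gap of $D_\sigma$ gives

$$
\langle\mathcal N\rangle\le\sum_i\|q_i\xi\|_i^2\le C\langle T\rangle .\tag{S1}
$$

For an even real finite measure $v$, let $\|v\|_*$ be the supremum of $|\int\bar u_1u_2\,dv|$ over $\|u_1\|_{H^1},\|u_2\|_{H^1}\le1$. We smooth the contact potential with

$$
w_\ell(x)=\ell^{-1}(1-|x|/\ell)_+,\qquad 0<\ell\le1 .
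$$

The product $\bar u_1u_2$ lies in $H^1$ and is therefore Hölder continuous with exponent $1/2$. Hence $\|\delta\|_*\le C$ and $\|\delta-w_\ell\|_*\le C\ell^{1/2}$.

Abbreviate $\rho_i=\rho_{\sigma(i)}$, $\lambda_{ij}=\lambda_{\sigma(i)\sigma(j)}$ and $v_y=v(\cdot-y)$. Define

$$
\tilde v_{ij}=v(x_i-x_j)-(v*\rho_j)(x_i)-(v*\rho_i)(x_j)+\int\rho_i\,(v*\rho_j),
$$
$$
W[v]=\frac1N\sum_{i<j}\lambda_{ij}\tilde v_{ij},\qquad Y_\sigma(f)=\frac1{\sqrt{N_\sigma}}\sum_{i\in\sigma}\Big[f(x_i)-\int f\rho_\sigma\Big].
$$

**Lemma.** *With $y$ a parameter or an impurity coordinate,*

$$
|\langle W[v]\rangle|\le C\|v\|_*\big(1+\langle T\rangle\big),\tag{S2}
$$
$$
|\langle Y_\sigma(v_y)\rangle|\le C\|v\|_*\big(\langle T\rangle^{1/2}+N^{-1/2}\langle T\rangle\big).\tag{S3}
$$

*Proof.* We use the projector expansion of Refs. [12,13] and normalize $\|v\|_*=1$. Then $\|v*\rho_i\|_\infty\le C$, so

$$
|\langle\xi|\tilde v_{ij}|\xi'\rangle|\le C\|\xi\|_i\|\xi'\|_i .
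$$

Also $\|p_i\xi\|_i\le C\|\xi\|$, and $p_i\tilde v_{ij}p_i=p_j\tilde v_{ij}p_j=0$. Insert $(p_i+q_i)(p_j+q_j)$ on both sides of $\tilde v_{ij}$. Up to conjugation and exchange of $i$ and $j$, three kinds of terms remain.

1. Terms with $q_i$ on both sides are bounded by $C\|q_i\xi\|_i^2$.
2. The term $\langle q_ip_j\xi|\tilde v_{ij}|p_iq_j\xi\rangle$ is bounded by $C\|q_i\xi\|_i\|q_j\xi\|$.
3. The pair term is $\langle q_iq_j\xi|\tilde v_{ij}|p_ip_j\xi\rangle$.

By Cauchy-Schwarz and (S1), the first two kinds contribute at most $C\langle T\rangle$.

For the third, fix $i$ and set $A_j=(1-\partial_i^2)^{-1/2}q_j\tilde v_{ij}p_ip_j$, so that $\|A_j\|\le C$. For $j\ne l$ we have $\langle A_j\xi|A_l\xi\rangle=\langle A_jq_l\xi|A_lq_j\xi\rangle$. Hence

$$
\Big\|\sum_{j\ne i}\lambda_{ij}A_j\xi\Big\|^2\le CN\big(1+\langle\mathcal N\rangle\big).
$$

The pair terms thus contribute at most $CN^{-1/2}(1+\langle\mathcal N\rangle)^{1/2}\sum_i\|q_i\xi\|_i\le C(1+\langle T\rangle)$. This proves (S2).

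In $Y_\sigma(v_y)$ the $pp$ term vanishes. The $pq$ terms are bounded by $CN^{-1/2}\sum_i\|q_i\xi\|_i$, and the $qq$ terms by $CN^{-1/2}\sum_i\|q_i\xi\|_i^2$. This gives (S3). ∎

The excitation map [10,11] identifies the host Hilbert space with the sector $\mathcal N_\sigma\le N_\sigma$ of the Fock space of the fields $c_\sigma$. Under it, $T$ becomes the operator $T$ of Eq. (4). For bounded $f$,

$$
Y_\sigma(f)=c_\sigma^\dagger(q_\sigma f\varphi_\sigma)\sqrt{1-\tfrac{\mathcal N_\sigma}{N_\sigma}}+\sqrt{1-\tfrac{\mathcal N_\sigma}{N_\sigma}}\,c_\sigma(q_\sigma\bar f\varphi_\sigma)+\frac1{\sqrt{N_\sigma}}\int c_\sigma^\dagger\Big(f-\int f\rho_\sigma\Big)c_\sigma .
$$

In particular,

$$
\|Y_\sigma(f)\xi\|^2\le C\|f\|_\infty^2\big(1+\langle\mathcal N\rangle\big).\tag{S4}
$$

Collecting the mean-field terms in Eq. (1) gives the exact identity

$$
H=E_H+T+W[\delta]+R+\sum_k\Big[h_C(y_k)+U(y_k)+\sum_\sigma a_\sigma Y_\sigma(\delta_{y_k})\Big],\tag{S5}
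$$

where $R=-N^{-1}\sum_\sigma\lambda_{\sigma\sigma}\sqrt{N_\sigma}\,Y_\sigma(\rho_\sigma)$ satisfies $|R|\le C$.

Write $w_\ell(x)=\int e^{ikx}d\pi_\ell(k)$, where $\pi_\ell$ is a positive measure of mass $1/\ell$. With $e_k=e^{ikx}$,

$$
W[w_\ell]=\frac12\int d\pi_\ell(k)\sum_{\sigma\tau}\lambda_{\sigma\tau}\sqrt{\nu_\sigma\nu_\tau}\,Y_\sigma(e_k)^\dagger Y_\tau(e_k)-\frac1{2N}\sum_i\lambda_{ii}\,d_{\sigma(i)}(x_i).\tag{S6}
$$

Here $d_\sigma=\int d\pi_\ell\,|e_k-\int e_k\rho_\sigma|^2\le4/\ell$. The first term of (S6) is nonnegative because $\lambda\ge0$. Fix $\ell$ small and apply (S2) to $\delta-w_\ell$ for the lower bound, and to $\delta$ for the upper bound. This yields

$$
\tfrac12T-C\le H_{\rm host}-E_H\le C(T+1).\tag{S7}
$$

## Polaron properties inside the window

We prove Theorem 1(ii). We regard $a\in\mathbb R^s$ and $U\in\operatorname{span}\{\rho_\sigma\}$ in (S5) as independent parameters and also allow $n=0$. The operator $K=T+\sum_kh_C(y_k)$ has compact resolvent. For bounded parameters and large $N$, Eqs. (S3) and (S7) give

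$$
\tfrac14K-C\le H-E_H\le C(K+1).\tag{S8}
$$

*Definition of the limit.* On vectors with a bounded number of excitations, $Y_\sigma(f)$ converges strongly to $\eta_\sigma(f)=\int f\eta_\sigma$. The last term of (S6) differs from its mean in the product state by terms of the form $O(N^{-1/2})Y_\sigma(d_\sigma)$. That mean is exactly the normal-ordering constant. Thus $W[w_\ell]$ converges on such vectors to the smoothed quadratic term of Eq. (4).

The bounds (S2) and (S3) for $v=w_\ell-w_{\ell'}$ pass to this limit. The smoothed forms therefore converge as $\ell\to0$, with errors $O(\ell^{1/2})(T+1)$. Their limit defines $H_\infty$, which also obeys (S8).

*Convergence.* Let $(a_N,U_N)\to(a,U)$. We use two facts.

(a) If $\xi$ has finite $\langle K\rangle$ and a bounded number of excitations, then $\langle H-E_H\rangle\to\langle H_\infty\rangle$. This follows from the preceding paragraphs. Such vectors are a form core for $H_\infty$, by (S8).

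(b) If $\xi_N\to\xi$ in norm with $\langle K\rangle_{\xi_N}$ bounded, then $\liminf\langle H-E_H\rangle_{\xi_N}\ge\langle H_\infty\rangle_\xi$.

To prove (b), replace $\delta$ by $w_\ell$ in (S5), at a cost $O(\ell^{1/2})$ uniformly in $N$. By (S4), $Y_\sigma(f)\xi_N$ is bounded. Testing against vectors with finitely many excitations shows that it converges weakly to $\eta_\sigma(f)\xi$. The same holds for $f=w_\ell(\cdot-y_k)$.

Hence the impurity coupling and the last term of (S6) converge, and $\langle R\rangle\to0$. The first term of (S6) is an integral of squared norms, so it is lower semicontinuous by Fatou's lemma. The term $K$ is also lower semicontinuous. Letting $\ell\to0$ proves (b).

By (S8), sequences of bounded energy have norm-convergent subsequences. In the min-max principle, (a) gives the upper bound on each eigenvalue. Fact (b), applied to limits of orthonormal eigenvectors, gives the lower bound. Every limit of ground states is a ground state of $H_\infty$.

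*Uniqueness and positivity.* We follow the Perron-Frobenius method [15] and drop the symmetry in the $y_k$ for this step. In the Schrödinger representation, Fock space is the $L^2$ space of a Gaussian measure. The real fields $\eta_\sigma(f)$ act by multiplication, and $e^{-tK}$ is positivity improving [14].

The form $V=H_\infty-K$ is a limit of multiplication operators. Its value on $\xi$ thus depends only on $|\xi|$, and it has no matrix elements between functions of disjoint support. Passing from $\xi$ to $|\xi|$ does not raise the energy. By the Beurling-Deny criterion [15], $e^{-tH_\infty}$ preserves positivity.

Let $\xi\ge0$ be a ground state with zero set $\Omega$. For $f\ge0$ supported in $\Omega$ we have $\langle e^{-tH_\infty}f|\xi\rangle=0$. So $L^2(\Omega)$ is invariant, and $1_\Omega$ commutes with $H_\infty$. It then commutes with $K=H_\infty-V$, which forces $\Omega$ to be a null set.

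Applying this to $|\xi|\pm\xi$ shows that every real ground state has a strict sign. The ground state is therefore unique, positive and symmetric in the $y_k$. The same argument applies to $H$ itself.

It follows that $Z_N\to Z_\infty>0$. Since the lowest eigenvalue of $H_\infty$ is simple and the form depends continuously on $(a,U)$, the function $Z_\infty$ is continuous. The eigenvalues are continuous as well. Uniformity follows because bounded parameter sets are precompact. ∎

## Loss of the residue outside the window

We prove Theorem 1(i). Suppose that $Z_N\ge z>0$ along a sequence. It suffices to find a subsequence on which $\Lambda$ is bounded. Constants may now depend on $z$, and $E=E_N^{(n)}$.

The idea is to localize $\Psi$ on configurations in which the hosts look undisturbed. We use a function of the positions alone, so the energy cost is independent of $g$.

*Localization.* Let $F_\sigma(x)=\int_{-\infty}^x\rho_\sigma$, and let $x_{\sigma,1}\le x_{\sigma,2}\le\dots$ be the ordered positions of host $\sigma$. Put

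$$
S=\sum_\sigma\sum_{i=1}^{N_\sigma}\Big[F_\sigma(x_{\sigma,i})-\frac{i-1/2}{N_\sigma}\Big]^2,\qquad G_\sigma(x)=Y_\sigma\big(1_{(-\infty,x]}\big).
$$

This is the Cramér-von Mises statistic [16]. Integrating between consecutive atoms gives

$$
S+\sum_\sigma\frac1{12N_\sigma}=\sum_\sigma\int G_\sigma^2\,\rho_\sigma\,dx .\tag{S9}
$$

Sorting is a Euclidean contraction, so $\sqrt S$ is Lipschitz with the $N$-independent constant $\max_\sigma\|\rho_\sigma\|_\infty$. Since $E_N^{(0)}\le E_H$, Eq. (S7) gives $\langle T\rangle_{\Psi_0}\le C$. Equations (S4) and (S9) then give $\langle S+|y|^2\rangle_{\Psi_0}\le C$.

Let $f=\chi\big(\sqrt{S+|y|^2}/r\big)$, where $0\le\chi\le1$ is Lipschitz, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Fix $r$ so large that $\|(1-f)\Psi_0\|\le\sqrt z/2$. Then $\langle\Psi_0|f\Psi\rangle\ge\sqrt z/2$.

The eigenvalue equation for $\Psi$ gives the localization identity

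$$
\langle f\Psi|H-E|f\Psi\rangle=\sum_l\frac1{2m_l}\int|\partial_lf|^2\Psi^2\le C,
$$

where $l$ runs over all particles. The normalized state $\xi=f\Psi/\|f\Psi\|$ therefore satisfies

$$
\langle\Psi_0|\xi\rangle\ge\tfrac12\sqrt z,\qquad\langle H\rangle_\xi\le E+C,\qquad S+|y|^2\le4r^2\ \text{ on }\operatorname{supp}\xi .\tag{S10}
$$

*A lower bound for bounded couplings.* Each $\rho_\sigma$ is bounded below on $|x|\le2r+1$. On the support of $\xi$, integration by parts and (S9) give

$$
\big|Y_\sigma\big(w_\ell(\cdot-y_k)\big)\big|=\Big|\int w_\ell'(x-y_k)G_\sigma(x)\,dx\Big|\le C\ell^{-3/2}.
$$

Consider any bounded sequence of couplings $g'$, with associated $a'$ and $U'$. By (S3), the remainder $\delta-w_\ell$ in the impurity coupling contributes at most

$$
C\ell^{1/2}\big(|a'|\langle T\rangle^{1/2}+|g'|\langle T\rangle\big)\le\tfrac12\langle T\rangle+C\ell|a'|^2
$$

for all sufficiently small $\ell$. Together with (S7), this yields

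$$
\langle H(g')\rangle_\xi-E_H\ge\sum_k\langle U'(y_k)\rangle_\xi-C\ell|a'|^2-C_\ell(1+|a'|),\tag{S11}
$$

with $C$ independent of $\ell$. After passing to a subsequence, one of three cases holds.

*Case 1: $g$ is bounded.* We may assume that $U/\|U\|_\infty\to\hat U$ uniformly. If instead $U\equiv0$ along the subsequence, omit all terms with $U$ below and take any smooth $\psi$ of compact support.

The function $\hat U$ is analytic, nonzero and decaying, so its level sets are null. Let $u_*=\inf\hat U$. Choose $\theta>0$ such that the event $\hat U(y_1)\le u_*+\theta$ has probability at most $z/16$ in $\Psi_0$. By (S10) and Cauchy-Schwarz, its complement has probability at least $z/16$ in $\xi$. Hence

$$
\langle\hat U(y_k)\rangle_\xi\ge u_*+\theta z/16 .\tag{S12}
$$

For an upper bound on $E$, put the impurities in a fixed real smooth state $\psi$ of compact support with $\langle\psi|\hat U|\psi\rangle\le u_*+\theta z/32$. Put host $\sigma$ in the normalized orbital proportional to $\varphi_\sigma-\varepsilon g_\sigma v_\sigma$, where $v_\sigma=q_\sigma(\varphi_\sigma\psi^2)\ne0$.

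By (S7), the host energy is at most $E_H+C+C\varepsilon^2|a|^2$. The impurity coupling is

$$
n\langle\psi|U|\psi\rangle-2n\varepsilon\sum_\sigma a_\sigma^2\|v_\sigma\|^2+O(\varepsilon^2|a|^2).
$$

For a small fixed $\varepsilon$ we obtain

$$
E-E_H\le n\langle\psi|U|\psi\rangle-c|a|^2+C .
$$

Combining this with (S10)-(S12) gives

$$
n\big(\theta z/32-o(1)\big)\|U\|_\infty+c|a|^2\le C\ell|a|^2+C_\ell(1+|a|).
$$

The constant $c$ does not depend on $\ell$. Choosing $C\ell\le c/2$ shows that both $|a|$ and $\|U\|_\infty$ are bounded.

*Case 2: $g$ is bounded below and one component tends to $+\infty$.* Set $g'_\sigma=\min(g_\sigma,M)$, so that $H(g)\ge H(g')$. For a large fixed $M$ we have $U'\ge N$ on $|y|\le2r$. Equations (S10) and (S11), with $\ell$ small, give $E-E_H\ge N/2$ for large $N$.

For the upper bound, cut off the orbitals $\varphi_\sigma$ smoothly to $|x|<L$. Place the impurities in a fixed state supported in $x>L$, so that the impurity coupling vanishes. Then (S7) gives $E-E_H\le\epsilon_LN+C_L$, where $\epsilon_L\to0$ as $L\to\infty$. This is a contradiction.

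*Case 3: $\gamma=-\min_\sigma g_\sigma\to\infty$.* For every $\varepsilon>0$, the one-dimensional trace inequality gives

$$
\gamma|u(y)|^2\le\varepsilon\int|u'|^2+C_\varepsilon\gamma^2\int_{|x-y|\le1/\gamma}|u|^2 .
$$

Drop the repulsive impurity couplings, apply this inequality to each host atom, and absorb the gradient terms using (S7). We find

$$
\langle H\rangle_\xi-E_H\ge-CN-C\gamma^2\sum_k\big\langle\#\{i:|x_i-y_k|\le1/\gamma\}\big\rangle_\xi .
$$

On the support of $\xi$, at most $4r^2/\varepsilon^2$ terms of $S$ exceed $\varepsilon^2$. For any other atom within $1/\gamma$ of $y_k$, the number $(i-1/2)/N_\sigma$ lies in an interval of length $2\varepsilon+C/\gamma$. As $\varepsilon$ is arbitrary, the count is $o(N)$. Hence $E-E_H\ge-o(N\gamma^2)$.

For the upper bound, put the impurities in a packet of width $1/\gamma$ at the origin. Put the most attractive host in a smooth packet of width $b/\gamma$ at the origin, and the other hosts in fixed orbitals supported in $|x|\ge1$. The kinetic and impurity energy per atom of the attracted host is at most $\gamma^2(C/b^2-c/b)$, which is negative for a large fixed $b$. All other terms, including $E_H$, are $O(\gamma^2+N\gamma)$. So $E-E_H\le-cN\gamma^2$, again a contradiction.

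Only Case 1 can occur, which proves Theorem 1(i). ∎

*Proof of Theorem 2.* The first implication in (5) follows from Theorem 1(ii), continuity and $Z_\infty(0,0)=1$. If the second failed, there would be a sequence with $N\to\infty$, $\Lambda\to\infty$ and $Z_N\ge z$, contrary to Theorem 1(i). Equation (6) follows from $\Lambda\asymp\sqrt N|g_\parallel|+N|g_\perp|$. Condition (7) was proved in the first section. ∎

## Induced interactions

*Proof of Theorem 3(i).* Treat $a$ and $U$ as independent again. Let $e_U$ be the lowest eigenvalue of $h_C+U$, and set

$$
H^0=H_{\rm host}-E_N^{(0)}+\sum_k(h_C+U-e_U)(y_k),\qquad V_k=\sum_\sigma a_\sigma Y_\sigma(\delta_{y_k}).
$$

The eigenvalue convergence for $n=0$ shows that $H^0$ has a gap that is uniform in large $N$ and bounded $U$. Equations (S3) and (S7) give $|\langle V_k\rangle|\le C|a|\langle H^0+1\rangle$.

An isolated simple eigenvalue depends analytically on a small form-bounded perturbation, with bounds determined by the gap and the form bound [17]. Thus $B_N$ is analytic and uniformly bounded in an $N$-independent complex neighborhood of $a=0$.

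The terms of order zero and one in $E_N^{(n)}-E_N^{(0)}$ are proportional to $n$. So are the second-order terms containing the same $V_k$ twice. All these cancel in $B_N$, leaving

$$
B_N=2\big\langle V_1\,(H^0)^{-1}V_2\big\rangle+O(|a|^3),
$$

with the reduced resolvent and the expectation in the ground state of $H^0$. In the intermediate states both impurities must occupy $\psi_U$. The leading term is therefore twice the second-order energy gain of the host under the static source $\sum_\sigma a_\sigma Y_\sigma(\psi_U^2)$.

Along any convergent sequence of potentials $U$, the function $B_N$ converges for real $a$. By Vitali's theorem its Taylor coefficients converge to those for $H_\infty$.

With $X=c+c^\dagger$, the $X$-dependent part of the limiting host Hamiltonian is $\frac14\langle X|\mathcal L|X\rangle$, and the source is $\langle j|X\rangle$. The shift $X\to X-2\mathcal L^{-1}j$ lowers the energy by $\langle j|\mathcal L^{-1}|j\rangle$. This proves Eq. (9).

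Finally, $\mathcal L$ is strictly positive, and $q_\sigma(\varphi_\sigma\psi_U^2)\neq0$ because $\psi_U^2$ is not constant. Compactness in $U$ gives $\langle j|\mathcal L^{-1}|j\rangle\asymp|a|^2$.

*Proof of (ii).* If $\mathcal C=\{0\}$, then $Z_N\ge z$ implies $|a|\le CN^{-1/2}$ with $U$ bounded. Part (i) gives $B_N\le C/N$. This order is attained at $|g|=c/N$, which is admissible by Eq. (5).

If $\mathcal C\ne\{0\}$, choose $g\in\mathcal C$ with $|a|$ small and fixed. Then $Z_N\ge z$ and $B_N\ge c$. The upper bound $B_N\le C$ follows from Eqs. (5) and (S8).

*Proof of (iii).* Let $j^y_\sigma=a_\sigma\varphi_\sigma(y)q_\sigma\delta_y$. This source is continuous in $y$ with values in $H^{-1}$ and vanishes as $|y|\to\infty$. Hence

$$
\chi(a)=\max_y\langle j^y|\mathcal L^{-1}|j^y\rangle
$$

is finite, positive for $a\neq0$, and homogeneous of degree two.

At fixed impurity positions, shifting the field lowers its energy by $\langle J|\mathcal L^{-1}|J\rangle\le n^2\chi(a)$, where $J=\sum_kj^{y_k}$. Conversely, put all impurities in a narrow fixed packet at a maximizing point and shift the field accordingly. This attains the bound up to an arbitrarily small relative error and an $a$-independent constant.

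The ground-state energy of $H_\infty$ is therefore $-(n^2+o(1))\chi(a)$. The bipolaron binding energy is $(2+o(1))\chi(a)$. ∎

## Ideal hosts and atom-number errors

To derive Eq. (8), take $\lambda=0$ and unit masses and frequencies. Acting on two oscillator ground states, $\delta(x-y)$ excites the relative-motion level $2k$ with squared matrix element $c_k/2\pi$, where $c_k=4^{-k}\binom{2k}{k}$. The excitation energy is $2k$.

In that level, the host atom remains in its ground state with probability $4^{-k}$. This amplitude adds coherently over all host atoms. The remaining components are orthogonal for different atoms, so their probabilities add. First-order perturbation theory for the state then gives Eq. (8), with

$$
\alpha=\frac1{8\pi}\sum_{k\ge1}\frac{c_k}{4^kk^2},\qquad\alpha+\beta=\frac1{8\pi}\sum_{k\ge1}\frac{c_k}{k^2}=\frac1{8\pi}\Big(\frac{\pi^2}6-2\ln^22\Big).
$$

Finally, for general $\lambda$, suppose that $N_\sigma=\nu_\sigma N+O(\sqrt N)$. Keep the profiles of Eq. (2), and use the actual $N_\sigma$ in Eq. (3). The factor $\sqrt{\nu_\sigma\nu_\tau}$ in (S6) becomes $\sqrt{N_\sigma N_\tau}/N$, which has the same limit. The term $R$ in (S5) acquires the addition

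$$
\sum_{\sigma\tau}\lambda_{\sigma\tau}\Big(\frac{N_\tau}N-\nu_\tau\Big)\sqrt{N_\sigma}\;Y_\sigma(\rho_\tau),
$$

whose coefficients are bounded. By (S4) it is $O\big((1+\langle T\rangle)^{1/2}\big)$, so (S7) and (S8) remain valid.

Along subsequences, this addition converges to a term linear in $\eta$ that does not depend on $g$. Such a term affects neither the positivity argument nor the static response. The proofs of Eqs. (5), (6) and (10) therefore apply unchanged.
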